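\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\sref}[1]{\S\ref{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cfg}[2]{\langle #1,\ #2\rangle}
\newcommand{\num}[2]{[#2]_{#1}}
\newcommand{\tr}[1]{\lfloor #1\rfloor}
\newcommand{\grad}{\kw{grad}}
\newcommand{\run}{\kw{run}}
\newcommand{\val}{\mathit{val}}
\newcommand{\adj}{\mathit{adj}}
\newcommand{\send}{\mathit{send}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\rn}[1]{\textsc{#1}}

\title{Effect-Handler-Based Reverse-Mode AD\\ for Well-Typed Clients, at Optimal Cost}
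\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Vilhena and Pottier have verified a library for reverse-mode automatic
differentiation that is built from effect handlers and mutable state. Their
theorem gives partial correctness, for one variable and two operations, in a
calculus with nameless effects, provided the differentiated program has itself
been verified. We prove total correctness, for any number of variables and any
finite set of operations, in a calculus with generative effect names, for clients
that are merely well typed. In particular, when clients use the dictionaries of
operations that the library provides, the library is contextually equivalent to
symbolic differentiation, with one exception: it fails when an operation is called
out of reach of its handler. We show that this failure does occur, and we remove it
by a small change to the code. We then bound the cost. A computation with $m$
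products and $s$ sums is differentiated with at most $3m$ products and $m+2s$
sums, and no implementation that works over every commutative semiring can lower
any of these three coefficients. The proofs are on paper and have not been
mechanized.
\end{abstract}

\section*{Introduction}

Automatic differentiation (AD) obtains the derivative of a program from the
arithmetic operations that the program performs. In \emph{reverse mode}, these
operations are revisited from last to first, and a single sweep yields a whole
gradient~\cite{gw}. In the \emph{define-by-run} style, AD is an ordinary library.
It calls the program to be differentiated, known as the \emph{subject}, with a
nonstandard dictionary of arithmetic operations, and observes how they are used.

Wang et al.~\cite{wang} noticed that delimited control gives a very short
implementation: each operation resumes the rest of the subject and does its share
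of the backward sweep when the subject has finished.
Sivaramakrishnan~\cite{kc} expressed this with effect handlers. De Vilhena and
Pottier~\cite{dvp} packaged the algorithm as a function \texttt{diff} and gave a
machine-checked proof, in the Separation Logic Hazel, of the following statement:
if \texttt{e} represents an expression $E$, then \texttt{diff e} represents its
derivative.

The hypothesis of that statement is a Hazel specification, which must be proved
for each subject. It prevents the subject from performing visible effects of its
own. The conclusion allows divergence and says nothing about cost. There is one
variable, and the operations are $+$ and $\times$. Finally, the proof concerns a
calculus whose effects have no names, whereas the OCaml code generates fresh
names at each call. The restrictions on variables, operations and names, and the
neglect of efficiency, are pointed out in~\cite[\S10]{dvp}. We ask two questions.
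(1)~\emph{For exactly which clients is the library correct?}
(2)~\emph{What does it cost, and can another library do better?}

\subsection*{Verifying the Library Against Arbitrary Clients}

We work in a polymorphic calculus with recursion, higher-order references,
generative effect names and one-shot continuations. A client may use these
features freely. Its subjects may keep state, branch on numbers, raise exceptions,
be suspended as coroutines and request gradients themselves.

Our first result covers every well-typed client and every dictionary
(Theorems~\ref{thm:sim} and~\ref{thm:run}). The library introduces no divergence
of its own. Whenever a call returns, and the dictionary has behaved as a semiring
during that call, the result is the gradient of the expression that the subject
computed during that call.

Our main result is extensional (Theorem~\ref{thm:main}). It concerns clients that
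use the dictionary of the base numbers and the dictionaries that the library hands
to subjects. One would like such clients to be unable to tell the library from
symbolic differentiation. For the code of~\cite{dvp}, this is false. A subject can
store a closure that performs an addition, and the closure can be called when the
handler is gone. We call this an \emph{escape}, and we prove that it is the only
discrepancy. It causes a failure and never a wrong number. We also give a variant
that recovers from escapes, for which the equivalence has no exception. Over the
reals, with analytic operations, the result is the true gradient almost everywhere
(Corollary~\ref{cor:real}).

\subsection*{The Cost of a Gradient}

When calls to the library are nested to depth $d$, the whole program is slowed
down by a factor of at most $c^{d+1}$, where $c$ does not depend on the program or
on the number of variables. For a subject that performs $m$ products and $s$ sums,
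one call uses at most $3m$ products and $m+2s$ sums. This count is classical for
circuits~\cite{bs}. We show that it is optimal: for every ratio between $m$ and
$s$, some subjects force every implementation to reach both bounds, up to
lower-order terms (Theorem~\ref{thm:lower}). The exponential dependence on $d$ is
also unavoidable.

\subsection*{Summary}

Compared with~\cite{dvp}, we replace a proof obligation on the subject by type
checking, obtain total correctness with tight costs, and lift the restrictions on
variables, operations and effect names. Our statements are about an operational
semantics. They are not Hazel judgments, and they are not machine-checked.

\subsection*{Outline}

We give the type of the library (\sref{sec:type}), its specification
(\sref{sec:spec}), and its code together with the main theorem (\sref{sec:impl}).
The proof uses some algebra (\sref{sec:adjoint}) and an instrumented semantics
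(\sref{sec:monitor}), and is carried out in \sref{sec:verif}. The lower bounds
follow (\sref{sec:lower}). We end with related work (\sref{sec:related}) and
remaining limitations (\sref{sec:conclusion}).

\section{A Type for Define-By-Run Gradients}
\label{sec:type}

Fix a finite set $\Omega$ of \emph{operations} $o$, which contains $+$ and
$\times$, and a finite set $\Theta$ of \emph{tests} $\theta$. Each has an arity,
written $k$. An \emph{algebra} is a commutative semiring $A$ with a function
$A^k\to A$ for each of the other operations. These functions need obey no law. Fix
a \emph{base algebra} $A_0$ and a Boolean function on $A_0^k$ for each test. The
letter $c$ stands for constants that depend only on $\Omega$, on $\Theta$ and on
the derivative rules of \sref{sec:expr}.

\subsection{The Calculus}
\label{sec:calculus}

Values, terms, handlers and stack frames are as follows:
\[
\begin{array}{r@{\ }c@{\ }l}
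v,w,h &::=& x \mid \kw{rec}\,f\,x.\,t \mid (v,\dots,v) \mid \kw{inj}_i\,v
   \mid r \mid o_0 \mid \theta_0 \mid \ell \mid \eta \mid \kappa\\
t &::=& v \mid \kw{let}\ x=t\ \kw{in}\ t \mid v\,v \mid \kw{proj}_i\,v
   \mid \kw{case}\ v\ \kw{of}\ (x.t\mid x.t)
   \mid \kw{ref}\,v \mid {!v} \mid v:=v\\
  &\mid& \kw{effect} \mid \kw{perform}\ v\ v\ \kw{else}\ t
   \mid \kw{handle}\ t\ \kw{with}\ H \mid \kw{continue}\ v\ v \mid \kw{fail}\\
H &::=& \{v_1\mapsto h_1;\ \dots;\ v_p\mapsto h_p;\ \kw{return}\mapsto h\}\\
F &::=& \kw{let}\ x=\square\ \kw{in}\ t \mid H
\end{array}
\]
Here $r\in A_0$ is a base number, $o_0$ and $\theta_0$ are the base primitives,
$\ell$ is a location, $\eta$ is an effect name and $\kappa$ is the address of a
continuation. Records, Booleans, options and nested expressions are encoded in the
usual way.

A configuration consists of a stack $C$ of frames, whose top is on the right, a
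closed term and a store. We leave the store implicit. The constructs $\kw{let}$
and $\kw{handle}$ push a frame. A value pops the top frame, and is substituted
into its body or passed to its $\kw{return}$ clause. Functions, data, references
and base primitives reduce as usual, and $\kw{effect}$ returns a fresh name. The
remaining rules are:
\[
\begin{array}{l@{\ \to\ }ll}
\cfg{C\cdot H\cdot C'}{\kw{perform}\ \eta\ v\ \kw{else}\ t} & \cfg{C}{h\,(v,\kappa)}
  & \text{storing $H\cdot C'$ at a fresh $\kappa$,}\\
\cfg{C}{\kw{perform}\ \eta\ v\ \kw{else}\ t} & \cfg{C}{t}
  & \text{if no frame of $C$ has a clause for $\eta$,}\\
\cfg{C}{\kw{continue}\ \kappa\ v} & \cfg{C\cdot C'}{v}
  & \text{if $\kappa$ holds $C'$, which is erased,}\\
\cfg{C}{\kw{continue}\ \kappa\ v} & \cfg{C}{\kw{fail}}
  & \text{if $\kappa$ has been erased.}
\end{array}
\]
In the first rule, $H$ is the topmost handler with a clause for $\eta$, and
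$\eta\mapsto h$ is its first such clause. Thus handlers are deep and continuations
are one-shot. The $\kw{else}$ branch corresponds to catching
\texttt{Effect.Unhandled} around \texttt{perform} in OCaml~5. An exception is an
effect whose continuation is dropped.

Execution is deterministic up to the choice of fresh names. Its \emph{outcome} is
the value returned to the empty stack, or failure if $\kw{fail}$ is reached, or
divergence. We measure time in reduction steps.

The type system is System~F with products, sums, references and a type $\kw{num}$
of base numbers. Only values are generalized, and types are erased at run time.
There are two further type formers, with these rules:
\begin{itemize}
\item $\kw{effect}$ has any type $\kw{eff}(\tau,\tau')$, and $\kw{fail}$ has any type.
\item If $v:\kw{eff}(\tau,\tau')$, $w:\tau$ and $t:\tau'$, then
  $\kw{perform}\ v\ w\ \kw{else}\ t:\tau'$.
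\item If $v:\kw{cont}(\tau',\tau_2)$ and $w:\tau'$, then $\kw{continue}\ v\ w:\tau_2$.
\item Suppose that $t:\tau_1$, that the $\kw{return}$ clause of $H$ has type
  $\tau_1\to\tau_2$, and that each clause $v\mapsto h$ has
  $v:\kw{eff}(\tau,\tau')$ and $h:\tau\times\kw{cont}(\tau',\tau_2)\to\tau_2$ for
  some $\tau,\tau'$. Then $\kw{handle}\ t\ \kw{with}\ H:\tau_2$.
\end{itemize}
As in OCaml, types record neither the effects that a term performs nor the number
of times that a continuation is used.

\subsection{The API}

A \emph{dictionary}, of type $\kw{dict}\,\tau$, is a record with fields
$\kw{zero},\kw{one}:\tau$, a field $o:\tau^k\to\tau$ for each operation, and a
field $\theta:\tau^k\to\kw{bool}$ for each test. For each $n\geq1$, the library
provides one constant:
\[
\kw{exp}_n=\forall\alpha.\ \kw{dict}\,\alpha\times\alpha^n\to\alpha,
\qquad
\grad_n:\forall\beta.\ \kw{exp}_n\times\kw{dict}\,\beta\times\beta^n\to\beta^n .
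\]
The polymorphic representation of subjects is that of~\cite[\S1]{dvp}, whose
function \texttt{diff} is $\lambda e.\,\lambda(D,v).\,\grad_1(e,D,v)$.

A \emph{program} is a closed well-typed term that may mention the constants
$\grad_n$, contains no $\ell$, $\eta$ or $\kappa$, and has a type built from
$\kw{num}$ by sums and products. A \emph{run} is one call $\grad_n(e,D,\vec v)$,
and $n$ is its arity. We call $D$ the \emph{outer} dictionary of the run. The
dictionary that the run passes to $e$ is its \emph{inner} dictionary.

\section{A Specification for Define-By-Run Gradients}
\label{sec:spec}

\subsection{Expressions and Derivatives}
\label{sec:expr}

Expressions are given by $E::=X_i\mid0\mid1\mid o(E_1,\dots,E_k)$. We write
$\sem{E}(\vec r)$ for the value of $E$ at a point $\vec r$ of an algebra. Let
$\equiv$ be the congruence generated by the laws of commutative semirings. The
expressions in $X_1,\dots,X_n$, modulo $\equiv$, form the free algebra $\Free_n$.

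Each operation $o$ comes with \emph{derivative rules}, which are expressions
$o^{1},\dots,o^{k}$ in $X_1,\dots,X_k$. For $+$, they are $1$ and $1$. For
$\times$, they are $X_2$ and $X_1$. The others are arbitrary. The derivative
$\partial_jE$ is $1$ if $E$ is $X_j$, is $0$ if $E$ is another variable or a
constant, and otherwise is given by
\[
\partial_j\,o(\vec E)=\sum_{i=1}^k o^{i}(\vec E)\times\partial_jE_i .
\]
We write $\nabla E$ for $(\partial_1E,\dots,\partial_nE)$.

\begin{lem}[Congruence]
\label{lem:congr}
If $E\equiv E'$, then $\partial_jE\equiv\partial_jE'$.
\end{lem}

\begin{proof}
Equip $\Free_n\times\Free_n$ with the constants $(0,0)$ and $(1,0)$ and the
operations
\[
o\big((a_1,\dot a_1),\dots,(a_k,\dot a_k)\big)
 =\Big(o(\vec a),\ \sum_i o^i(\vec a)\times\dot a_i\Big).
\]
For $+$ and $\times$, this is the semiring of dual numbers, so we have an algebra.
By induction, the value of $E$ at the point $(X_i,\partial_jX_i)_i$ is
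$(E,\partial_jE)$. Equivalent expressions have equal values in every algebra.
\end{proof}

\subsection{The Symbolic Semantics}
\label{sec:symbolic}

We specify $\grad_n$ by letting it differentiate symbolically. A \emph{level}
$\nu$ is either $0$ or a run $\rho$. A run has an algebra $A_\rho=\Free_n$, a
parent level $\hat\rho$, and a point $\vec r_\rho\in A_{\hat\rho}^n$. Level $0$ has
depth $0$, and the depth of a run is one more than that of its parent.

We add to the calculus the constants $\grad_n$, a value $\num{\nu}{r}$ for each
$r\in A_\nu$, values $o_\rho$ and $\theta_\rho$, and a frame $\kw{diff}_\rho$. We
identify $\num{0}{r}$ with the base number $r$, and write $\num{\nu}{\vec r}$ for a
tuple of numbers. The dictionary $D_\nu$ consists of $\num{\nu}{0}$,
$\num{\nu}{1}$ and the values $o_\nu$ and $\theta_\nu$. The new rules are:
\[
\begin{array}{l@{\ \to\ }ll}
\cfg{C}{\grad_n(e,D_\nu,\num{\nu}{\vec r})}
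  & \cfg{C\cdot\kw{diff}_\rho}{e\,(D_\rho,\num{\rho}{\vec X})}
  & \text{$\rho$ fresh, $\hat\rho=\nu$, $\vec r_\rho=\vec r$,}\\[2pt]
\cfg{C}{o_\rho\,\num{\rho}{\vec E}} & \cfg{C}{\num{\rho}{o(\vec E)}},\\[2pt]
\cfg{C}{\theta_\rho\,\num{\rho}{\vec E}}
  & \cfg{C}{\theta_{\hat\rho}\,\num{\hat\rho}{\sem{\vec E}(\vec r_\rho)}},\\[2pt]
\cfg{C\cdot\kw{diff}_\rho}{\num{\rho}{E}}
  & \cfg{C}{\num{\hat\rho}{\sem{\nabla E}(\vec r_\rho)}}.
\end{array}
\]
The last rule makes sense by Lemma~\ref{lem:congr}. These rules use no mutable
state and no control effect. The subject is called once, and its own effects
propagate as in any function call. The \emph{cost} of a finite symbolic execution
is its number of steps plus the sum of the arities of its runs. Each arithmetic
operation counts for one step, and differentiation itself is free.

\begin{defi}[Standard and Well-Scoped Programs]
A program is \emph{standard} if its symbolic execution applies the constants
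$\grad_n$ only to dictionaries of the form $D_\nu$.

Level $0$ is \emph{in scope} in every stack. A run $\rho$ is in scope in
$C\cdot\kw{diff}_\rho\cdot C'$ if $\hat\rho$ is in scope in $C$. A standard program
is \emph{well-scoped} if $\rho$ is in scope whenever some $o_\rho$ is called and
whenever a value is returned to $\kw{diff}_\rho$.
\end{defi}

A library can make all of its clients standard by exporting $D_0$ and declaring
$\kw{dict}$ as a private record type. Other dictionaries are arbitrary code, which
can observe how often it is called, so no equivalence with symbolic differentiation
can hold for them. They are treated in \sref{sec:run}.

\section{Effect-Based Reverse-Mode AD}
\label{sec:impl}

\subsection{The Code}

\begin{figure}[t]
\small
\begin{verbatim}
let grad (e, D, (v1, ..., vn)) =
  let eff_o = effect in
  let pending = ref (fun () -> ()) in
  let take () = let j = !pending in pending := (fun () -> ()); j in
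  let mk v = Var (v, ref INIT) in
  let get_v u = match u with O -> D.zero | I -> D.one | Var (v, _) -> v in
  let get_d u = match u with O | I -> None | Var (_, d) -> !d in
  let read u = match get_d u with None -> D.zero | Some w -> w in
  let update u w = match u with
    | O | I -> ()
    | Var (_, d) -> match !d with
        | None    -> d := Some w
        | Some w0 -> let z = D.add (w0, w) in d := Some z in
  let back_o (a1, ..., ak) u = match get_d u with
    | None   -> ()
    | Some w -> update a1 (delta_o_1 (w, get_v a1, ..., get_v ak)); ...;
                update ak (delta_o_k (w, get_v a1, ..., get_v ak)) in
  let direct_o a =
    let v = D.o (get_v a) in
    let u = mk v in
    let j = !pending in
    pending := (fun () -> back_o a u; j ()); u in
  let inner = { zero = O; one = I; o = (fun a -> DISPATCH);
                theta = (fun a -> D.theta (get_v a)) } in
  let x1 = mk v1 in ... let xn = mk vn in
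  let _ =
    handle e (inner, (x1, ..., xn)) with
    | eff_o (a, k) ->
        let v = D.o (get_v a) in
        let u = mk v in
        let j = take () in
        let _ = continue k u in
        back_o a u; j ()
    | return y ->
        let j = take () in
        update y D.one; j ()
  in (read x1, ..., read xn)
\end{verbatim}
\caption{The library. Items that mention \texttt{o} or \texttt{theta} are repeated
for each operation or test. On a tuple, \texttt{get\_v} acts componentwise. The
field \texttt{add} is the operation $+$.}
\label{fig:lib}
\end{figure}

Figure~\ref{fig:lib} shows the library, which is adapted from~\cite[\S5]{dvp}. Let
$\delta_{o,i}(W,\vec X)$ be the expression $W\times o^i(\vec X)$, except that
$\delta_{+,i}$ is just $W$. The function \texttt{delta\_o\_i} evaluates
$\delta_{o,i}$ from left to right with the dictionary \texttt{D}.

The code has two parameters. The \emph{initialization} \texttt{INIT} is
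\emph{eager} (\texttt{Some D.zero}) or \emph{lazy} (\texttt{None}). The
\emph{dispatch} \texttt{DISPATCH} is one of the following:
\begin{center}
\begin{tabular}{ll}
\emph{effect} & \texttt{perform eff\_o a else fail}\\
\emph{mixed}  & \texttt{perform eff\_o a else direct\_o a}\\
\emph{stack}  & \texttt{direct\_o a}
\end{tabular}
\end{center}
A choice of both parameters is a \emph{variant} $V$. We write $p[V]$ for the
program $p$ in which each $\grad_n$ is replaced with the code of $V$.

With effect dispatch, \texttt{pending} always holds a function that does nothing,
so \texttt{take} and \texttt{j} can be erased. If moreover initialization is eager,
$n=1$, $\Omega=\{+,\times\}$ and there are no tests, what remains is the code
of~\cite[\S5]{dvp}, up to currying and the tag \texttt{Some}. With stack dispatch,
we obtain the stack-based algorithm that is presented without proof
in~\cite[\S3.3]{dvp}, except that our stack is a chain of closures and is detached
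before the backward sweep. Mixed dispatch uses the handler when it can be reached,
and otherwise leaves the work pending until the handler next has control.

\subsection{The Main Theorem}

An \emph{escape} is an execution of the $\kw{fail}$ branch of effect dispatch.

\begin{thm}[Equivalence with Symbolic Differentiation]
\label{thm:main}
Let $p$ be a standard program and $V$ a variant.
\begin{enumerate}
\item With mixed or stack dispatch, $p[V]$ has the same outcome as the symbolic
  execution of $p$.
\item With effect dispatch, either $p[V]$ has that outcome or it ends in an escape.
  If $p$ is well-scoped, there is no escape.
\item If the symbolic execution is finite, has cost $T$, and has no run of depth
  greater than $d$, then $p[V]$ takes at most $c^{d+1}\,T$ steps.
\end{enumerate}
\end{thm}

Since $p$ is arbitrary, the first item is a contextual equivalence with respect to
standard clients. The exception in the second item cannot be removed.

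\begin{exa}[An Escape]
The following program is well typed and standard.
\begin{verbatim}
    let r = ref (fun () -> ()) in
    let e (D, x) = r := (fun () -> let _ = D.add (x, x) in ()); x in
    let g = grad (e, D_0, 1) in
    !r (); g
\end{verbatim}
Symbolically, it returns $1$. With effect dispatch, the last line performs an
effect that has no handler. This does not contradict~\cite{dvp}, whose
specification gives no permission to call the stored closure.
\end{exa}

\section{Adjoint Programs}
\label{sec:adjoint}

We first study the backward sweep apart from any question of control.

A \emph{context} $K$ is a list of \emph{bindings} $u=o(a_1,\dots,a_k)$. Its
\emph{vertices} are the constants $\kw{O}$ and $\kw{I}$, the inputs
$x_1,\dots,x_n$, and the distinct names $u$ that it binds. Each $a_i$ is a
constant, an input or a name bound earlier. A vertex $u$ denotes an expression
$K[u]$, defined by $K[\kw O]=0$, $K[\kw I]=1$, $K[x_i]=X_i$ and
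$K[u]=o(K[a_1],\dots,K[a_k])$. Extending $K$ does not change $K[u]$.

A \emph{straight-line program} is a sequence of instructions
$\kw{let}\ z=o(\vec w)$ followed by a tuple of operands. An \emph{operand} $w$ is
the result of an earlier instruction, or a symbol $\val(u)$ for some vertex $u$. We
use $\val(\kw O)$ and $\val(\kw I)$ for $0$ and $1$.

\begin{defi}[Adjoint Program]
\label{def:adjoint}
Let $y$ be a vertex of $K$. The straight-line program $G(K,y)$ is emitted by the
following procedure. It maintains a partial map $\adj$ from nonconstant vertices to
operands. This map is initially empty in the lazy case, and equal to $\val(\kw O)$
everywhere in the eager case.

The action $\send(a,w)$ does nothing if $a$ is a constant. Otherwise, if $\adj(a)$
is undefined, it sets $\adj(a)$ to $w$. Otherwise, it emits
$\kw{let}\ z=\adj(a)+w$ and sets $\adj(a)$ to $z$.
\begin{enumerate}
\item Do $\send(y,\val(\kw I))$.
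\item Process the bindings $u=o(\vec a)$ from last to first. If $\adj(u)$ is
  undefined, do nothing. Otherwise, for $i=1,\dots,k$, emit the instructions that
  evaluate $\delta_{o,i}(\adj(u),\val(\vec a))$, obtaining an operand $w$, and do
  $\send(a_i,w)$.
\item End with $(\adj(x_1),\dots,\adj(x_n))$, using $\val(\kw O)$ for undefined
  entries.
\end{enumerate}
\end{defi}

\begin{lem}[Value of the Adjoint Program]
\label{lem:adjoint}
Let $A$ be an algebra and $\vec r\in A^n$. If each $\val(u)$ is interpreted as
$\sem{K[u]}(\vec r)$, then $G(K,y)$ evaluates in $A$ to $\sem{\nabla K[y]}(\vec r)$.
\end{lem}

\begin{proof}
Fix $j$ and let $\dot u=\sem{\partial_jK[u]}(\vec r)$. Let $\bar u\in A$ be the
value of the current operand $\adj(u)$, or $0$ if it is undefined. We claim that,
after step~1 and after each binding is processed,
\[
\sum_u\bar u\times\dot u=\dot y,
\]
where $u$ ranges over the inputs and the names whose binding has not been
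processed.

Constants have $\dot a=0$, so $\send(a,w)$ adds $w\times\dot a$ to the sum whenever
$a$ is a constant or occurs in the sum. This gives the claim after step~1.
Processing $u=o(\vec a)$ drops the term $\bar u\times\dot u$ and adds
$\sum_i\bar u\times o^i(\val(\vec a))\times\dot a_i$. These are equal, by the
definition of $\partial_j$. At the end, only inputs remain, and the sum is
$\bar x_j$.
\end{proof}

\begin{lem}[Size of the Adjoint Program]
\label{lem:size}
The program $G(K,y)$ has at most $c(|K|+1)$ instructions. If initialization is lazy
and $K$ consists of $m$ products and $s$ sums, then $G(K,y)$ has at most $2m$
products and $m+s$ sums.
\end{lem}

\begin{proof}
Each binding emits a bounded number of instructions. Products arise only from
$\delta_{\times,1}$ and $\delta_{\times,2}$, and sums arise only from $\send$.

Call a binding \emph{live} if its entry in $\adj$ is defined when it is processed,
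and let $g\leq m+s$ be the number of live bindings. There are $2g+1$ sends. The
first send to each live binding emits nothing. Moreover, some send goes to an input
or a constant: this holds for the sends of the earliest live binding, or for the
initial send if $g=0$. The first such send emits nothing either. This leaves at most
$g$ sums.
\end{proof}

\section{A Monitored Semantics}
\label{sec:monitor}

Between the code and the symbolic semantics, we place a \emph{monitored} semantics.
It makes the same dictionary calls as the code, but its vertices are opaque values
and its contexts are kept in a table that the client cannot reach.

\subsection{Rules}

We extend the calculus of \sref{sec:calculus} with the constants $\grad_n$. For
each run $\rho$, we add the vertices of $\rho$ as values, the values $o_\rho$ and
$\theta_\rho$, and the frames $\run_\rho$ and $\kw{late}_\rho(o,\vec a)$. Distinct
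runs have distinct vertices, including $\kw O$ and $\kw I$. The inner dictionary
$D_\rho$ consists of $\kw O$, $\kw I$ and the values $o_\rho$ and $\theta_\rho$.

The table gives, for each run, its outer dictionary $D$, a context $K$, a value
$\val(u)$ for each vertex, and one of four phases:
\[
\kw{Subject},\qquad \kw{Wait}(o,\vec a,C'),\qquad \kw{Back}(z.G),\qquad \kw{Done}.
\]
In a straight-line program $G$, we now read the symbols $\val(u)$ as these values.
The new rules are as follows, where $D$, $K$, $\val$ and the phase are those of
$\rho$.

\begin{description}
\item[\rn{Start}.]
$\cfg{C}{\grad_n(e,D,\vec v)}\to\cfg{C\cdot\run_\rho}{e\,(D_\rho,\vec x)}$. The run
$\rho$ is fresh and in phase $\kw{Subject}$. Its context is empty, and
$\val(\kw O)=D.\kw{zero}$, $\val(\kw I)=D.\kw{one}$, $\val(x_i)=v_i$.

\item[\rn{Test}.]
$\cfg{C}{\theta_\rho\,\vec a}\to\cfg{C}{D.\theta\ \val(\vec a)}$.

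\item[\rn{Suspend}.]
With effect or mixed dispatch, in phase $\kw{Subject}$,
\[
\cfg{C\cdot\run_\rho\cdot C'}{o_\rho\,\vec a}\to\cfg{C\cdot\run_\rho}{D.o\ \val(\vec a)} .
\]
The phase becomes $\kw{Wait}(o,\vec a,C')$.

\item[\rn{Resume}.]
In phase $\kw{Wait}(o,\vec a,C')$,
$\cfg{C\cdot\run_\rho}{v}\to\cfg{C\cdot\run_\rho\cdot C'}{u}$. A fresh binding
$u=o(\vec a)$ is appended to $K$, with $\val(u)=v$. The phase becomes
$\kw{Subject}$.

\item[\rn{Direct}.]
With mixed or stack dispatch, when \rn{Suspend} does not apply,
\[
\cfg{C}{o_\rho\,\vec a}\to\cfg{C\cdot\kw{late}_\rho(o,\vec a)}{D.o\ \val(\vec a)} .
\]

\item[\rn{Record}.]
$\cfg{C\cdot\kw{late}_\rho(o,\vec a)}{v}\to\cfg{C}{u}$. A fresh binding
$u=o(\vec a)$ is appended to $K$, with $\val(u)=v$.

\item[\rn{Escape}.]
With effect dispatch, when \rn{Suspend} does not apply,
$\cfg{C}{o_\rho\,\vec a}\to\cfg{C}{\kw{fail}}$.

\item[\rn{Return}.]
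In phase $\kw{Subject}$, $\cfg{C\cdot\run_\rho}{y}$ proceeds with $G(K,y)$.

\item[\rn{Next}.]
In phase $\kw{Back}(z.G)$, $\cfg{C\cdot\run_\rho}{v}$ proceeds with $G[v/z]$.
\end{description}
To \emph{proceed with} $\kw{let}\ z=o(\vec w)\ \kw{in}\ G$ is to step to
$\cfg{C\cdot\run_\rho}{D.o\ \vec w}$ in phase $\kw{Back}(z.G)$. To proceed with a
tuple $\vec w$ is to step to $\cfg{C}{\vec w}$ in phase $\kw{Done}$.

In these rules, $\vec a$ and $y$ must be vertices of $\rho$. No rule inspects a
vertex in any other way. The rules for $\kw{perform}$ and $\kw{continue}$ treat the
new frames as frames with no clauses.

\subsection{Uniqueness and Safety}

\begin{lem}[Uniqueness]
\label{lem:unique}
In a reachable configuration, the frame $\run_\rho$ occurs at most once among the
current stack, the stored continuations and the stacks held in $\kw{Wait}$ phases.
It does not occur in phase $\kw{Done}$.
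\end{lem}

\begin{proof}
Only \rn{Start} creates this frame, and it is popped on entering phase $\kw{Done}$.
Terms and values contain no frames. The rules that take frames out of the store or
the table, namely $\kw{continue}$ and \rn{Resume}, erase them there. So no rule
copies a frame.
\end{proof}

\begin{lem}[Safety]
\label{lem:safety}
The monitored execution of a program never gets stuck.
\end{lem}

\begin{proof}
We use progress and preservation~\cite{wf}. A store typing assigns closed types to
locations, effect names and continuations, and a stack is typed as a map from the
type of its hole to the type of its result.

In addition, each run $\rho$ receives a closed type $\tau_\rho$ and a \emph{fresh
base type} $T_\rho$, whose only values are its vertices. We set
$o_\rho:T_\rho^k\to T_\rho$ and $\theta_\rho:T_\rho^k\to\kw{bool}$. The outer
dictionary must have type $\kw{dict}\,\tau_\rho$, and each $\val(u)$ must have type
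$\tau_\rho$. A frame $\kw{late}_\rho(o,\vec a)$ maps $\tau_\rho$ to $T_\rho$. The
frame $\run_\rho$ produces $\tau_\rho^n$. Its hole has type $T_\rho$ in phase
$\kw{Subject}$, and type $\tau_\rho$ in phases $\kw{Wait}$ and $\kw{Back}$. In phase
$\kw{Wait}(o,\vec a,C')$, the stack $C'$ must map $T_\rho$ to $T_\rho$. In phase
$\kw{Back}(z.G)$, the values in $G$ must have type $\tau_\rho$.

The rules of \sref{sec:calculus} are treated as usual. In particular, when
$\kw{perform}$ captures $H\cdot C'$, the type of $\eta$ fixes the type of the hole
and $H$ fixes the type of the result, so $\kappa$ has the type that the clause
expects.

For \rn{Start}, let $\tau_\rho$ be the instance of $\beta$, and instantiate the type
of $e$ with $T_\rho$. Then $e\,(D_\rho,\vec x)$ has type $T_\rho$. For
\rn{Suspend}, the stack $C'$ receives the result of $o_\rho$ and feeds $\run_\rho$,
so it maps $T_\rho$ to $T_\rho$. The term $D.o\ \val(\vec a)$ has type $\tau_\rho$,
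as the new phase requires. The other new rules preserve types by direct inspection.
A change of phase alters the type of $\run_\rho$ only, and by
Lemma~\ref{lem:unique} this frame occurs nowhere else.

For progress, a value of type $\kw{dict}\,\tau$ is a record, so \rn{Start} applies
to a call of $\grad_n$. The arguments of $o_\rho$ and $\theta_\rho$ are vertices of
$\rho$, as is a value returned to $\run_\rho$ in phase $\kw{Subject}$. One of
\rn{Suspend}, \rn{Direct} and \rn{Escape} applies to every call of $o_\rho$. A value
returned to a new frame matches \rn{Resume}, \rn{Record}, \rn{Return} or \rn{Next}.
\end{proof}

This lemma is the step at which the polymorphism of subjects is exploited.

\section{Verification}
\label{sec:verif}

We relate the code to the monitored semantics (\sref{sec:sim}) and deduce a theorem
about arbitrary dictionaries (\sref{sec:run}). We then prove Theorem~\ref{thm:main}
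(\sref{sec:standard}) and interpret it over the reals (\sref{sec:real}).

\subsection{The Code Simulates the Monitored Semantics}
\label{sec:sim}

\begin{thm}[Simulation]
\label{thm:sim}
Let $p$ be any program and $V$ a variant. The execution of $p[V]$ passes through
representations (Definition~\ref{def:rep}) of the successive configurations of the
monitored execution of $p$. The two executions have the same outcome, and an escape
occurs exactly when \rn{Escape} is used. If the monitored execution takes $T$ steps
and the arities of its runs add up to $N$, then $p[V]$ takes at most $c(T+N)$ steps.
\end{thm}

\subsubsection{The Representation}

Each run owns the names \texttt{eff\_o}, the cell \texttt{pending}, and one cell
$d_u$ for each nonconstant vertex $u$. These are distinct from those of other runs
and from those that the client allocates.

We translate a monitored value $v$ to a value $\tr v$ of the calculus. Constant
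vertices become \texttt{O} and \texttt{I}. Any other vertex $u$ becomes
$\texttt{Var}\,(\tr{\val(u)},d_u)$. The values $o_\rho$ and $\theta_\rho$ become the
closures in the record \texttt{inner} of the run $\rho$, and $\grad_n$ becomes the
code of $V$. Elsewhere, on values, terms and the client's frames, the translation is
homomorphic. It is well founded because $\val(u)$ exists before $u$, and the outer
dictionary exists before the run. It commutes with substitution, and $\tr v$ does
not change during the execution.

For a list $L$ of bindings, let $J(L)$ be the term that processes them from last to
first:
\[
J(\varepsilon)=(),\qquad
J(L;\,u=o(\vec a))=\texttt{back\_o}\ \tr{\vec a}\ \tr u;\ (\lambda().\,J(L))\,().
\]
Let $B(L)$ be the frame $\kw{let}\ \_=\square\ \kw{in}\ J(L)$. Let $H_\rho$ be the
handler of the run, and $R_\rho$ the frame that holds the last line of
Figure~\ref{fig:lib}.

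\begin{defi}[Realization]
Consider a stack $U$ of $\kw{let}$ frames, a term $t$, and contents for a set of
cells $d_u$. We define, by induction on the length of $G$, when these data
\emph{realize} a straight-line program $G$ whose values have been translated. In
both cases below, $C$ is any stack, and the reductions take at least one step and
touch only the given cells.
\begin{itemize}
\item They realize a tuple $\vec w$ if $\cfg{C\cdot U}{t}$ reduces to
  $\cfg{C}{\vec w}$.
\item They realize $\kw{let}\ z=o(\vec w)\ \kw{in}\ G'$ if $\cfg{C\cdot U}{t}$
  reduces to $\cfg{C\cdot U'}{\tr{D.o}\ \vec w}$, where $U'$ is a stack of
  $\kw{let}$ frames, and if, for every closed value $v$, the stack $U'$, the term
  $v$ and the new contents of the cells realize $G'[v/z]$.
\end{itemize}
\end{defi}

\begin{defi}[Representation]
\label{def:rep}
A configuration \emph{represents} a monitored one if its term, its stack and the
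client's part of its store are the translations of the monitored ones. Stacks are
translated frame by frame. A frame $\kw{late}_\rho(o,\vec a)$ becomes the first
$\kw{let}$ frame of \texttt{direct\_o}, which awaits \texttt{v}. A frame $\run_\rho$
becomes a list of frames, subject to the following conditions.
\begin{itemize}
\item In phases $\kw{Subject}$ and $\kw{Wait}$, there is a decomposition
  $K=L_1;\dots;L_p;L$. The cell \texttt{pending} holds $\lambda().\,J(L)$, and every
  cell $d_u$ holds \texttt{INIT}.
\item In phase $\kw{Subject}$, the list is
  $R_\rho\cdot B(L_1)\cdots B(L_p)\cdot H_\rho$.
\item In phase $\kw{Wait}(o,\vec a,C')$, the list is the same, except that $H_\rho$
  is replaced with the first $\kw{let}$ frame of the clause for \texttt{eff\_o}. In
  that frame, \texttt{a} is $\tr{\vec a}$, and \texttt{k} is a continuation that
  holds $H_\rho\cdot\tr{C'}$ and is mentioned nowhere else.
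\item In phase $\kw{Back}(z.G)$, the list is a stack $U$ of $\kw{let}$ frames. For
  every closed value $v$, the stack $U$, the term $v$ and the cells $d_u$ that
  existed at \rn{Return} realize $\tr G[v/z]$.
\end{itemize}
In phases $\kw{Back}$ and $\kw{Done}$, the cell \texttt{pending} may hold any value.
The store may also contain unused entries.
\end{defi}

\subsubsection{The Backward Sweep}

\begin{lem}[Backward Sweep]
\label{lem:sweep}
Let $K=L_1;\dots;L_p;L$ with $L_1,\dots,L_p$ nonempty, and let every $d_u$ hold
\texttt{INIT}. The stack $R_\rho\cdot B(L_1)\cdots B(L_p)$ and the term
\[
\texttt{update}\ \tr y\ \tr{D.\kw{one}};\ (\lambda().\,J(L))\,()
\]
realize $\tr{G(K,y)}$. Outside the dictionary calls, this takes at most $c(|K|+n)$
steps in total.
\end{lem}

\begin{proof}
After the first \texttt{update}, control passes through $J(L)$, then
$J(L_p),\dots,J(L_1)$, and then $R_\rho$. So \texttt{back\_o} is called once for
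each binding of $K$, from last to first, and then the inputs are read.

Compare this with Definition~\ref{def:adjoint}. We maintain that $d_u$ holds
\texttt{None} if $\adj(u)$ is undefined, and otherwise holds \texttt{Some} of the
value of the operand $\adj(u)$. Under this invariant, \texttt{update} makes the call
that $\send$ emits, if there is one, and restores the invariant. Likewise,
\texttt{back\_o} performs one iteration of step~2, and $R_\rho$ performs step~3.
This code installs no handler and never inspects the result of a dictionary call, so
the argument holds whatever those results are. Each binding and each input costs a
bounded number of steps.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sim}}

The term $p[V]$ represents $p$. We show that each monitored step is matched by one
or more steps that restore the representation. The lists $L_1,\dots,L_p$ will always
be nonempty.

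Two facts are used throughout. First, by Lemma~\ref{lem:unique}, a change in the
translation of $\run_\rho$ affects only the one occurrence that the rule displays.
Second, the cells $d_u$ of a run are accessed only when they are allocated and in
the cases \rn{Return} and \rn{Next} of that run. In particular, a dictionary call
cannot modify them.

\paragraph{Ordinary steps.}
These are matched by the same step, since the translation is homomorphic. For
$\kw{perform}$, the name belongs to the client, so no $H_\rho$ has a clause for it.
Both sides therefore select the same handler, or none, and the captured stacks
correspond. Moving a frame $\run_\rho$ into or out of a continuation does not change
its translation.

\paragraph{\rn{Start} and \rn{Test}.}
For \rn{Start}, the code allocates its names and cells, pushes
$R_\rho\cdot H_\rho$, and calls the subject. We take $p=0$ and $L$ empty. This takes
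at most $cn$ steps. For \rn{Test}, \texttt{get\_v} maps $\tr a$ to $\tr{\val(a)}$,
and the test of the outer dictionary is called in tail position.

\paragraph{\rn{Suspend}, \rn{Direct} and \rn{Escape}.}
The translated stack has a handler for the name \texttt{eff\_o} of $\rho$ if and
only if the monitored stack contains $\run_\rho$ and the phase is $\kw{Subject}$.
There is then exactly one such handler. Hence the dispatch code reaches the handler
exactly when \rn{Suspend} applies. In that case, it stores $H_\rho\cdot\tr{C'}$ in a
fresh continuation, pushes the first frame of the clause, and calls $\tr{D.o}$. This
represents phase $\kw{Wait}$. Otherwise, it enters \texttt{direct\_o} or fails, as
\rn{Direct} and \rn{Escape} prescribe.

\paragraph{\rn{Resume}.}
Let $b$ be the new binding. The code builds $\tr u$, takes $\lambda().\,J(L)$ out of
\texttt{pending}, and pushes a frame which is precisely $B(L;b)$. The continuation
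\texttt{k} has not been used, since it is mentioned nowhere else. Resuming it
restores $H_\rho\cdot\tr{C'}$. We set $L_{p+1}$ to $L;b$ and make $L$ empty.

\paragraph{\rn{Record}.}
The code builds $\tr u$ and updates \texttt{pending}. In phases $\kw{Subject}$ and
$\kw{Wait}$, its new content is $\lambda().\,J(L;b)$, so we replace $L$ with $L;b$.
The translation of $\run_\rho$ does not depend on $L$, so it stays valid wherever
that frame is stored. In the other phases, there is nothing to maintain.

\paragraph{\rn{Return} and \rn{Next}.}
For \rn{Return}, the code pops $H_\rho$ and takes $\lambda().\,J(L)$ out of
\texttt{pending}, before any dictionary call. Lemma~\ref{lem:sweep} then applies.
For \rn{Next}, realization holds by Definition~\ref{def:rep}. In both cases,
realization leads either to the next call, with the condition required in phase
$\kw{Back}$, or to the final tuple.

\paragraph{Outcomes and cost.}
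By Lemma~\ref{lem:safety}, the monitored execution returns, fails or diverges. The
translation fixes the values that a program can return, and each monitored step is
matched by at least one step. By determinism, $p[V]$ has the same outcome.

Each case takes a bounded number of steps, except \rn{Start}, \rn{Return} and
\rn{Next}. A run uses \rn{Return} at most once, so these three cases cost it at most
$c(|K|+n)$ steps in total. Every binding was created by its own monitored step. The
bound $c(T+N)$ follows. \qed

\subsection{Arbitrary Dictionaries}
\label{sec:run}

By Theorem~\ref{thm:sim}, the dictionary calls, replies and results of a monitored
run translate to those of the code. We may therefore state their properties in the
monitored semantics.

\begin{defi}[Lawfulness]
Let $\sim$ be a relation between values and elements of an algebra. The outer
dictionary $D$ of a run is \emph{lawful} for $\sim$ during that run if
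$D.\kw{zero}\sim0$, $D.\kw{one}\sim1$, and the following holds: whenever the run
calls $D.o\ \vec w$ with $\vec w\sim\vec r$ and receives a reply $w$, we have
$w\sim o(\vec r)$.
\end{defi}

This constrains only the calls that are made and that return. The dictionary may
perform effects, or even call back into the subject.

\begin{thm}[Correctness of a Run]
\label{thm:run}
Let $\rho$ be a run $\grad_n(e,D,\vec v)$ of any program, in any variant.
\begin{enumerate}
\item Suppose that the subject returns $y$. The run then makes the finitely many
  calls of $G(K,y)$ and, if each is answered, returns a tuple $\vec w$. If $D$ is
  lawful for $\sim$ and $\vec v\sim\vec r$, then
  $\vec w\sim\sem{\nabla K[y]}(\vec r)$.
\item The inner dictionary $D_\rho$ is lawful, during every run that uses it, for
  the relation that links $u$ to $K[u]\in\Free_n$.
\item If the operations of $D_\rho$ are called $M$ times, then the run calls those
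  of $D$ at most $c(M+1)$ times. If initialization is lazy and the $M$ calls are $m$
  products and $s$ sums, then the run calls at most $3m$ products and $m+2s$ sums.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first sentence restates \rn{Return} and \rn{Next}. Each $\val(u)$ is
$D.\kw{zero}$, $D.\kw{one}$, some $v_i$, or the reply to the call
$D.o\ \val(\vec a)$ that belongs to the binding of $u$. By induction along $K$, we
get $\val(u)\sim\sem{K[u]}(\vec r)$. By induction along $G(K,y)$, each operand is
then related to its value in the algebra. We conclude by Lemma~\ref{lem:adjoint}.

(2) The reply to $o_\rho\,\vec a$ is produced by \rn{Resume} or \rn{Record}, and is
a vertex $u$ with $K[u]=o(K[\vec a])$.

(3) Each call to an operation of $D_\rho$ causes at most one call to the same
operation of $D$, and creates at most one binding. The remaining calls belong to
$G(K,y)$, and are counted by Lemma~\ref{lem:size}.
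\end{proof}

We can now see the operational content of the statement of~\cite[\S8.1]{dvp}. Its
hypothesis is that $e$, given a lawful dictionary, returns a representation of the
value of a fixed expression $E$. Applied to the inner dictionary, this gives
$K[y]\equiv E$. By item~1 and Lemma~\ref{lem:congr}, the run returns a
representation of the derivative of $E$. Theorem~\ref{thm:run} does not need that
hypothesis, and allows $K[y]$ to differ from one run to the next.

\subsection{Standard Programs}
\label{sec:standard}

For a vertex $u$ of a run $\rho$, let $|u|$ be $\num{\rho}{K[u]}$. For a base number,
let $|r|=r$. Extend $|\cdot|$ homomorphically to values and terms.

A monitored configuration is \emph{coherent} if each run $\rho$ has a parent level
$\hat\rho$, which is $0$ or an earlier run, and a point $\vec r_\rho$, such that its
outer dictionary $D$ has $|D|=D_{\hat\rho}$ and each of its vertices satisfies
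\begin{equation}
\label{eq:coherent}
|\val(u)|=\num{\hat\rho}{\sem{K[u]}(\vec r_\rho)} .
\end{equation}
It is \emph{quiet} if it has no $\kw{late}$ frame and every run is in phase
$\kw{Subject}$ or $\kw{Done}$. A quiet coherent configuration $\mathcal M$ determines
a symbolic configuration $|\mathcal M|$, in which $\run_\rho$ becomes
$\kw{diff}_\rho$. We define scope in a monitored stack as before, counting only the
frames of runs in phase $\kw{Subject}$.

\begin{lem}[Calls Are Atomic]
\label{lem:atomic}
In a coherent configuration, consider a call $o_\nu\,\vec a$ with
$|\vec a|=\num{\nu}{\vec r}$. Either it ends in an escape, or it returns a value $v$
with $|v|=\num{\nu}{o(\vec r)}$. In the latter case, the stack, the phases and the
client's store are as before, and the configuration is coherent. There is no escape
if $\nu$ is in scope.
\end{lem}

\begin{proof}
We use induction on the depth of $\nu$. At level $0$, this is one primitive step.

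For a run $\rho$, unless \rn{Escape} applies, \rn{Suspend} or \rn{Direct} leads to
the call $o_{\hat\rho}\,\val(\vec a)$. By the induction hypothesis
and~\eqref{eq:coherent}, that call escapes or returns a value $v'$ with
$|v'|=\num{\hat\rho}{\sem{o(K[\vec a])}(\vec r_\rho)}$. Then \rn{Resume} or
\rn{Record} restores the stack and the phase. It returns a vertex $u$ with
$K[u]=o(K[\vec a])$ and $\val(u)=v'$, so~\eqref{eq:coherent} holds for $u$.

With effect dispatch, if $\rho$ is in scope, then \rn{Suspend} applies, and
$\hat\rho$ is in scope in the stack that remains. So there is no escape.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sim}, it suffices to compare the monitored and symbolic
executions. The initial configuration is quiet and coherent. Let $\mathcal M$ be a
quiet coherent configuration such that the symbolic execution reaches
$|\mathcal M|$. If $\mathcal M$ has returned or failed, so has $|\mathcal M|$, with
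the same outcome. Otherwise, $\mathcal M$ can step, by Lemma~\ref{lem:safety}. We
show that it either ends in an escape or reaches a quiet coherent $\mathcal M'$ with
$|\mathcal M|\to|\mathcal M'|$.
\begin{itemize}
\item An ordinary step commutes with $|\cdot|$.
\item For \rn{Start}, we have $|D|=D_\nu$ for some $\nu$, since $p$ is standard. By
  typing, $|\vec v|=\num{\nu}{\vec r}$ for some $\vec r$. We set $\hat\rho=\nu$ and
  $\vec r_\rho=\vec r$, so that~\eqref{eq:coherent} holds for constants and inputs.
\item \rn{Test} matches the symbolic rule for tests, by~\eqref{eq:coherent}.
\item A call of $o_\rho$ is covered by Lemma~\ref{lem:atomic}.
\item After \rn{Return}, Lemma~\ref{lem:atomic} applies to each call of $G(K,y)$ in
  turn. So this program is evaluated in $A_{\hat\rho}$. By~\eqref{eq:coherent} and
  Lemma~\ref{lem:adjoint}, its result $\vec w$ satisfies
  $|\vec w|=\num{\hat\rho}{\sem{\nabla K[y]}(\vec r_\rho)}$, as the symbolic rule
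  requires.
\end{itemize}
Hence the outcomes agree unless there is an escape. Only effect dispatch has
escapes. If $p$ is well-scoped, the level that is called in the last two cases is in
scope, so there are none. This proves items~1 and~2.

For item~3, let $M_i$ be the number of calls to operations of levels of depth $i$ in
the monitored execution. At most $T$ of them are made by the client. The others are
made by runs of depth $i+1$, and there are at most $T$ runs. By
Theorem~\ref{thm:run}(3),
\[
M_i\leq T+c\,(M_{i+1}+T),\qquad M_{d+1}=0 .
\]
So $\sum_iM_i\leq c^{d+1}T$ for a larger $c$. Apart from at most $T$ steps, every
monitored step is one of at most three that belong to such a call: the call itself,
\rn{Resume} or \rn{Record}, and \rn{Next}. Theorem~\ref{thm:sim} gives the bound.
\end{proof}

\subsection{Real Numbers}
\label{sec:real}

Suppose that $A_0=\mathbb R$, that each operation is real-analytic on
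$\mathbb R^k$, that the derivative rules denote the true partial derivatives, and
that the only test is $<$.

\begin{cor}[True Gradients Almost Everywhere]
\label{cor:real}
For each $n$, there is a null set $Z\subseteq\mathbb R^n$ with the following
property. Let $e:\kw{exp}_n$ be a closed value such that all the programs
$\grad_n(e,D_0,\vec r)$ are standard. Let $f(\vec r)$ be the result of
$e\,(D_0,\vec r)$, when there is one. If $f$ is defined at $\vec r\notin Z$, then $f$
is analytic near $\vec r$, and $\grad_n(e,D_0,\vec r)$ returns $\nabla f(\vec r)$.
This holds in the symbolic semantics, with mixed or stack dispatch, and with effect
dispatch in the absence of an escape.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we may work symbolically. Let $Z$ be the union of the
zero sets of those functions $\sem{E_1}-\sem{E_2}$ that are not identically zero.
There are countably many such functions, and each is analytic, so $Z$ is null.

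Let $\rho$ be the outermost run of $\grad_n(e,D_0,\vec r)$. Erase its frame, replace
level $\rho$ with level $0$, and evaluate each element of $A_\rho$ at $\vec r$.
Evaluation is a homomorphism, so this maps the execution of the subject, step by
step, to that of $e\,(D_0,\vec r)$. The only steps that disappear are those from
$\theta_\rho$ to $\theta_0$, and no two of them are consecutive. So the subject
returns some $\num{\rho}{E}$ exactly when $f(\vec r)$ is defined, and then
$f(\vec r)=\sem E(\vec r)$.

This execution of the subject depends on $\vec r$ only through finitely many tests
$\sem{E_1}(\vec r)<\sem{E_2}(\vec r)$. As $\vec r\notin Z$, each has a constant
result near $\vec r$. So the same $E$ is returned at all nearby points, and
$f=\sem E$ there. By the chain rule, $\sem{\nabla E}(\vec r)=\nabla f(\vec r)$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

In this section, $\Omega=\{+,\times\}$ and there are no tests. A \emph{circuit} has
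variables and the constants $0$ and $1$ as inputs, and binary sum and product gates.
It computes polynomials in $\mathbb N[X_1,\dots,X_n]$.

Consider any implementation of $\grad_n$ that contains no numeric literal and is
correct over every commutative semiring. Take $\mathbb N[\vec X]$ as the base
algebra, and apply the implementation to a subject and to the point $\vec X$. New
base numbers can arise only from base operations. So the operations that are
performed form a circuit for the gradient, and a lower bound for circuits is a lower
bound for every implementation.

\subsection{The Cost of One Run}

\begin{thm}[Optimality]
\label{thm:lower}
Let $q\geq3$ be a prime, and let $\alpha,\beta$ be natural numbers, not both zero.
There is a subject in $n=(\alpha+2\beta)q^2$ variables that performs
\[
m=\alpha q^3+(\beta-\alpha)q^2\ \text{products}\qquad\text{and}\qquad
s=\beta q^3+\alpha q^2-1\ \text{sums},
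\]
and such that every circuit for its gradient has at least $3m-3n$ products and at
least $m+2s-2n$ sums.
\end{thm}

As $q$ grows, $n$ is negligible compared with $m+s$, and the ratio $m:s$ tends to
$\alpha:\beta$. So none of the coefficients in Theorem~\ref{thm:run}(3) can be
lowered, even in exchange for raising another. For $\beta=0$, the total number of
operations is $(4-o(1))(m+s)$.

The proof uses two lemmas. The first is folklore.

\begin{lem}
\label{lem:products}
Let $k\geq2$. A circuit of product gates that computes all the monomials
$P_j=\prod_{i\neq j}X_i$, for $1\leq j\leq k$, has at least $3k-6$ gates.
\end{lem}

\begin{proof}
This is trivial for $k=2$. For $k\geq3$, take a minimal circuit. It uses no
constant, and every gate computes a divisor of some $P_j$. Its first gate computes
$X_aX_b$ with $a\neq b$. The output $P_b$ is a gate that involves $X_a$ but not
$X_b$, so $X_a$ is an operand of a second gate. The gate that computes $P_a$ differs
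from these two, since it does not involve $X_a$. It has maximal degree, so it is not
an operand of any gate.

Delete this gate, set $X_a=1$, and bypass the other two. What remains solves the
problem for $k-1$ variables, with three fewer gates.
\end{proof}

\begin{lem}
\label{lem:family}
Let $\mathcal S$ be a family of subsets of $\{1,\dots,n\}$ that covers this set.
Suppose that each member has at least two elements, that two distinct members share
at most one element, and that the members of size two form a graph with no cycle of
length four. Let $P=\sum_{S\in\mathcal S}\prod_{i\in S}X_i$. Every circuit for
$\nabla P$ has at least $\sum_S(3|S|-6)$ products and at least $\sum_S|S|-n$ sums.
\end{lem}

\begin{proof}
The monomials of $\partial_jP$ are the products over $S\setminus\{j\}$, for $S\ni j$.
They are nonconstant, pairwise coprime, and have coefficient $1$.

For $i\neq j$, the polynomials $\partial_iP$ and $\partial_jP$ share at most one
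monomial. Indeed, a shared monomial comes from two distinct members of $\mathcal S$,
so it is a single variable $X_l$, and both $\{i,l\}$ and $\{j,l\}$ are members. Two
such variables would give a cycle of length four.

Simplify the circuit so that no operand computes $0$, no product has an operand that
computes $1$, and every gate feeds an output. Suppose that a node computes $g$ and
feeds the output $\partial_jP$. As there is no cancellation, an induction from the
output gives a monomial $\mu$ such that $\mu g\leq\partial_jP$, coefficient by
coefficient. This has three consequences.
\begin{itemize}
\item All nonzero coefficients of $g$ are $1$. So no product has a constant operand,
  and each sum gate has at least two monomials.
\item If $g$ has two monomials, then $\mu=1$, by coprimality. So a sum gate computes
  a part of $\partial_jP$ with at least two monomials. It cannot also feed another
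  output.
\item No operand of a product has two monomials. Otherwise, a nonconstant monomial
  of the other operand would divide two monomials of some $\partial_jP$.
\end{itemize}
The circuit therefore builds monomials from variables by products, and then adds
them up.

If $j$ lies in $e_j$ members of $\mathcal S$, then $\partial_jP$ has $e_j$ monomials
and needs at least $e_j-1$ sum gates. No sum gate serves two outputs, so there are at
least $\sum_j(e_j-1)=\sum_S|S|-n$ of them.

For each $S$, the circuit computes the products over $S\setminus\{j\}$ for all
$j\in S$. By Lemma~\ref{lem:products}, this takes at least $3|S|-6$ product gates.
Each of these gates involves two distinct variables of $S$, so it serves no other
member of $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda$ range over the $q^2$ nonvertical lines of the plane $\mathbb F_q^2$.
Each has $q$ points, and two of them share at most one point. Consider
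\[
P'=\sum_\lambda\ \prod_{i\in\lambda}X_i
\qquad\text{and}\qquad
P''=\sum_\lambda\Big(Y_\lambda\times\sum_{i\in\lambda}Z_i\Big).
\]
Evaluated as written, $P'$ takes $q^3-q^2$ products and $q^2-1$ sums, and $P''$ takes
$q^2$ products and $q^3-1$ sums. The subject adds up $\alpha$ copies of $P'$ and
$\beta$ copies of $P''$, on disjoint variables. This gives the stated $n$, $m$ and
$s$.

Its polynomial satisfies the hypotheses of Lemma~\ref{lem:family}, with $\alpha q^2$
members of size $q$ and $\beta q^3$ members of size two. A cycle of length four would
give two lines with two common points. So the number of products is at least
\[
\alpha q^2(3q-6)=3m-3(\alpha+\beta)q^2\geq3m-3n .
\]
Since $m+2s=(\alpha+2\beta)q^3+(\alpha+\beta)q^2-2$, the number of sums is at least
\[
(\alpha+2\beta)q^3-n\geq m+2s-2n. \qedhere
\]
\end{proof}

\subsection{The Cost of Nesting}

The factor $c^{d+1}$ in Theorem~\ref{thm:main} cannot be replaced with $2^{o(d)}$, for
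any implementation. This follows from known results. Let the subject $e_0$ compute
$\prod_{i=1}^d\sum_{j=1}^dY_{ij}X_j$, in $n=d^2+d$ variables. Let $e_j(D,\vec v)$ be
the component of $\grad_n(e_{j-1},D,\vec v)$ that corresponds to $X_j$. Running $e_d$
with $D_0$ is a standard, well-scoped program of depth $d$ and cost $O(d^3)$. Its
result is the coefficient of $X_1\cdots X_d$, which is the permanent of
$(Y_{ij})$~\cite{valiant}. Jerrum and Snir~\cite{js} prove that a circuit of sums and
products with nonnegative constants needs $d(2^{d-1}-1)$ products to compute this
polynomial.

\section{Related Work}
\label{sec:related}

\subsection{Sources of Inspiration}

The algorithm is due to Wang et al.~\cite{wang} and, in its handler-based form, to
Sivaramakrishnan~\cite{kc}. The API, the code that we generalize, and the view of a
run as a growing context $K$ come from de Vilhena and Pottier~\cite{dvp}. Our
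monitored semantics resembles that of Abadi and Plotkin~\cite{ap}, who trace a
first-order program and then differentiate the trace. Proving an abstraction property
by progress and preservation, with opaque values, follows Grossman, Morrisett and
Zdancewic~\cite{gmz}. The invariant in Lemma~\ref{lem:adjoint} is the usual duality
between tangents and adjoints~\cite{gw}.

\subsection{Reasoning about Effect Handlers}

Hazel~\cite{hazel} has nameless effects. Generated names have since been treated by a
type system~\cite{tes} and by a relational logic~\cite{blaze}, and there is now a
program logic for a fragment of OCaml itself~\cite{osiris}. These are general and
mechanized tools, whereas our simulation is specific to one library. We know of no
application of them that gives an equivalence, a termination result or a cost bound
for this library.

\subsection{Correctness and Cost of AD}

Sigal~\cite{sigal} implements many AD algorithms with handlers, measures their cost
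experimentally, and proves some of them correct by denotational methods. To our
knowledge, those proofs do not cover clients with primitive higher-order store and
generated effect names. Krawiec et al.~\cite{krawiec} and Smeding and
V\'ak\'ar~\cite{sv,chad} give reverse-mode transformations with constant-factor
overhead for pure higher-order languages. Lucatelli Nunes and V\'ak\'ar~\cite{lv}
treat recursive types. Simm, Lucatelli Nunes and V\'ak\'ar~\cite{simm} differentiate
programs with finite probability and other discrete-output effects, and Sanada et
al.~\cite{sanada} program backpropagation with handlers for arrows. Correctness almost
everywhere is due to Lee et al.~\cite{lee} and, for PCF, to Mazza and
Pagani~\cite{mp}. Corollary~\ref{cor:real} carries their argument about analytic
guards over to subjects with state, handlers and nested gradients.

The upper bounds on gradient circuits go back to Baur and Strassen~\cite{bs}. When
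subtraction and division are available, Sergeev~\cite{sergeev} computes the gradient
of a function of $n$ variables and complexity $L$ in $3L+n$ operations. So the factor
$4$ of Theorem~\ref{thm:lower} is a consequence of asking for an implementation that
works over every semiring. The ingredients of our lower bound, namely the absence of
cancellation and the use of graphs without short cycles, are classical in monotone
complexity~\cite{js,jukna}. We have not found the theorem itself in the literature.

\section{Conclusion}
\label{sec:conclusion}

For well-typed standard clients, the handler-based library of~\cite{dvp} differs from
symbolic differentiation only by failing on escapes. With mixed dispatch, it does not
differ at all. With lazy initialization, its arithmetic cost is optimal up to
lower-order terms. For other dictionaries, each run is correct as soon as the
dictionary is lawful during that run.

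Several limits remain. Our results do not formally imply the Hazel statement, which
concerns an untyped calculus and can be combined with other Separation Logic proofs.
Our calculus has no parallelism, polymorphic comparison or catch-all effect handlers,
all of which OCaml offers. Floating-point numbers do not form a semiring, so the
simulation and the operation counts apply to them, but the equations between gradients
do not.

One-shot continuations are essential, through Lemma~\ref{lem:unique}. If a handler
outside a run could resume the subject twice, a subject that then returns its input
would have derivative $1$ the first time and $1+1$ the second time.

Finally, the subjects of Theorem~\ref{thm:lower} have many variables. We do not know
whether the factor $4$ is optimal for subjects of a single variable.

\begin{thebibliography}{99}
\small

\bibitem{ap}
M.~Abadi and G.~D. Plotkin.
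A simple differentiable programming language.
\emph{Proc. ACM Program. Lang.} 4(POPL), 2020.

\bibitem{bs}
W.~Baur and V.~Strassen.
The complexity of partial derivatives.
\emph{Theoret. Comput. Sci.} 22:317--330, 1983.

\bibitem{hazel}
P.~E. de Vilhena and F.~Pottier.
A separation logic for effect handlers.
\emph{Proc. ACM Program. Lang.} 5(POPL), 2021.

\bibitem{tes}
P.~E. de Vilhena and F.~Pottier.
A type system for effect handlers and dynamic labels.
In \emph{ESOP}, 2023.

\bibitem{dvp}
P.~E. de Vilhena and F.~Pottier.
Verifying an effect-handler-based define-by-run reverse-mode AD library.
\emph{Log. Methods Comput. Sci.} 19(4):5:1--5:51, 2023. arXiv:2112.07292.

\bibitem{blaze}
P.~E. de Vilhena, S.~van Collem, I.~Wright, and R.~Krebbers.
A relational separation logic for effect handlers.
\emph{Proc. ACM Program. Lang.} 10(POPL):981--1009, 2026.

\bibitem{gw}
A.~Griewank and A.~Walther.
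\emph{Evaluating Derivatives}. Second edition, SIAM, 2008.

\bibitem{gmz}
D.~Grossman, G.~Morrisett, and S.~Zdancewic.
Syntactic type abstraction.
\emph{ACM Trans. Program. Lang. Syst.} 22(6), 2000.

\bibitem{js}
M.~Jerrum and M.~Snir.
Some exact complexity results for straight-line computations over semirings.
\emph{J. ACM} 29(3):874--897, 1982.

\bibitem{jukna}
S.~Jukna and I.~Sergeev.
Complexity of linear Boolean operators.
\emph{Found. Trends Theor. Comput. Sci.} 9(1), 2013.

\bibitem{krawiec}
F.~Krawiec, S.~Peyton Jones, N.~Krishnaswami, T.~Ellis, R.~A. Eisenberg, and
A.~Fitzgibbon.
Provably correct, asymptotically efficient, higher-order reverse-mode automatic
differentiation.
\emph{Proc. ACM Program. Lang.} 6(POPL), 2022.

\bibitem{lee}
W.~Lee, H.~Yu, X.~Rival, and H.~Yang.
On correctness of automatic differentiation for non-differentiable functions.
In \emph{NeurIPS}, 2020.

\bibitem{lv}
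F.~Lucatelli Nunes and M.~V\'ak\'ar.
Automatic differentiation for ML-family languages: correctness via logical relations.
\emph{Math. Structures Comput. Sci.} 34(8):747--806, 2024.

\bibitem{mp}
D.~Mazza and M.~Pagani.
Automatic differentiation in PCF.
\emph{Proc. ACM Program. Lang.} 5(POPL), 2021.

\bibitem{sanada}
T.~Sanada, K.~Hoshino, K.~Hirai, and S.~Katsumata.
Programming backpropagation with reverse handlers for arrows.
arXiv:2602.18090, 2026.

\bibitem{osiris}
R.~Seassau, I.~Yoon, J.-M. Madiot, and F.~Pottier.
Formal semantics and program logics for a fragment of OCaml.
\emph{Proc. ACM Program. Lang.} 9(ICFP):128--159, 2025.

\bibitem{sergeev}
I.~S. Sergeev.
On the complexity of the gradient of a rational function.
\emph{J. Appl. Ind. Math.} 2(3), 2008.

\bibitem{sigal}
J.~Sigal.
\emph{Automatic Differentiation via Effects and Handlers}.
PhD thesis, University of Edinburgh, 2024.

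\bibitem{simm}
D.~Simm, F.~Lucatelli Nunes, and M.~V\'ak\'ar.
Backpropagation for effectful languages~I: finite probability and discrete output
algebraic effects.
arXiv:2607.13935, 2026.

\bibitem{kc}
KC~Sivaramakrishnan.
Reverse-mode algorithmic differentiation using effect handlers.
In the repository \texttt{ocaml-multicore/effects-examples}, 2018.

\bibitem{sv}
T.~Smeding and M.~V\'ak\'ar.
Efficient dual-numbers reverse AD via well-known program transformations.
\emph{Proc. ACM Program. Lang.} 7(POPL), 2023.

\bibitem{chad}
T.~Smeding and M.~V\'ak\'ar.
Efficient CHAD.
\emph{Proc. ACM Program. Lang.} 8(POPL), 2024.

\bibitem{valiant}
L.~G. Valiant.
Reducibility by algebraic projections.
\emph{Enseign. Math.} 28:253--268, 1982.

\bibitem{wang}
F.~Wang, D.~Zheng, J.~Decker, X.~Wu, G.~M. Essertel, and T.~Rompf.
Demystifying differentiable programming: shift/reset the penultimate backpropagator.
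\emph{Proc. ACM Program. Lang.} 3(ICFP), 2019.

\bibitem{wf}
A.~K. Wright and M.~Felleisen.
A syntactic approach to type soundness.
\emph{Inform. and Comput.} 115(1):38--94, 1994.

\end{thebibliography}

\end{document}
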